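\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\disc}{\mathbb{D}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\plane}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}_\Theta}
\newcommand{\KK}{K^2_\Theta}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\DDt}{\widetilde{\mathcal{D}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}

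\begin{document}

\title[Maximal algebras of matrix-valued TTOs]{Maximal Algebras of Matrix-Valued Truncated Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a product of two matrix-valued truncated Toeplitz operators is again one, and attach every algebra of such operators to a subspace of $\plane^{2d}$. For the inner functions $uI_d$ we list all the maximal algebras; the case $u=z^n$ answers Shalom's question on algebras of block Toeplitz matrices. The underlying criterion for maximality holds for rational inner functions and their compositions with scalar ones, and we show that it fails in general.
\end{abstract}

\maketitle

\section{Introduction}

We write $\disc$ for the open unit disc, $\torus$ for its boundary, $m$ for normalized Lebesgue measure on $\torus$, and $\plane^*$ for $\plane\cup\{\infty\}$. Fix a Hilbert space $E$ of finite dimension $d$, and let $P$ be the orthogonal projection of $L^2(E)$ onto the Hardy space $H^2(E)$. A bounded analytic function $\Theta$ on $\disc$, with values in the operators on $E$, is inner if its boundary values are unitary almost everywhere. We always assume that $\Theta$ is pure, meaning that $\|\Theta(0)\|<1$. Its model space is $\KK=H^2(E)\ominus\Theta H^2(E)$, and the projection onto this space is $P_\Theta=P-\Theta P\Theta^*$.

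A matrix function $\Phi$ with entries in $L^2$ is the symbol of the truncated Toeplitz operator (TTO) $A_\Phi f=P_\Theta(\Phi f)$, defined at first for bounded $f\in\KK$. The TTOs with bounded extensions form a selfadjoint linear space $\TT$. This space was introduced by Sarason~\cite{sarason} for $d=1$, and by R.~Khan and Timotin~\cite{KT} in general. For $\Theta=z^nI$ it consists of the $n\times n$ block Toeplitz matrices with $d\times d$ blocks.

For $d=1$ the multiplicative structure of $\TT$ is known. Sedlock~\cite{sedlock} proved the analogue of the product theorem of Brown and Halmos~\cite{BH}: two TTOs, neither a multiple of $I$, have their product in $\TT$ exactly when they are of the same type $\alpha\in\plane^*$. He deduced that the maximal algebras in $\TT$ are the commutative algebras $\BB^\alpha$ formed by the operators of one type. For Toeplitz matrices this goes back to Shalom~\cite{shalom}, who asked for the maximal algebras of block Toeplitz matrices. The closest work on that question is by M.~A.~Khan~\cite{MAK} and by M.~A.~Khan and Timotin~\cite{MAKT}. They require the blocks to lie in a fixed maximal commutative algebra, and they obtain a classification when that algebra is singly generated. As far as we know, the unrestricted question has remained open.

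Our aim is to extend both of Sedlock's theorems to $d>1$. The type $\alpha$, which can be viewed as a line in $\plane^2$, is replaced by a subspace $L$ of $E\oplus E$ of arbitrary dimension. For every $\Theta$ we decide when a product of two TTOs is a TTO (Theorem~\ref{thm:product}), and we show that each algebra in $\TT$ lies in an algebra $\BB^L$ (Theorem~\ref{thm:contain}). These algebras need not be commutative or maximal. They are maximal when $L$ satisfies a condition that we call rigidity. We prove the converse when $\Theta$ is a rational inner function composed with any scalar inner function (Theorem~\ref{thm:main}). For $\Theta=uI$ we then read rigidity off the Kronecker form of $L$. This gives a complete list of the maximal algebras, without repetitions (Theorem~\ref{thm:list}), and answers Shalom's question (Corollary~\ref{cor:shalom}).

It is natural to expect that maximality and rigidity agree for every $\Theta$. Under a mild nondegeneracy condition they do agree when $\dim L=d$ (Theorem~\ref{thm:general}), but Theorem~\ref{thm:counter} disproves the general statement. For arbitrary $\Theta$ we therefore know that all maximal algebras have the form $\BB^L$, but we do not have an explicit list of the subspaces that occur.

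Below, an algebra is a linear space of operators closed under multiplication; it need not be closed, unital or commutative. By Zorn's lemma each algebra in $\TT$ lies in one that is maximal under inclusion. The operator $h\mapsto\ip{h}{g}f$ is written $f\otimes g$.

\section{Background}

We use the following facts about $\KK$; see~\cite[Section 3]{KT}. For $\lambda\in\disc$ we have $\|\Theta(\lambda)\|<1$, and $\KK$ is invariant under $f\mapsto(f-f(\lambda))/(z-\lambda)$. It contains the bounded functions
\[
k_\lambda x=\frac{(I-\Theta\Theta(\lambda)^*)x}{1-\overline\lambda z},\qquad
\widetilde k_\lambda y=\frac{(\Theta-\Theta(\lambda))y}{z-\lambda}\qquad(x,y\in E),
\]
and $\ip{f}{k_\lambda x}=\ip{f(\lambda)}{x}$ for $f\in\KK$. The subspaces $\DD=k_0E$ and $\DDt=\widetilde k_0E$ have dimension $d$. With $S_\Theta=A_z$, their complements in $\KK$ are
\[
\DDt^\perp=\{f:zf\in\KK\}=\ker(I-S_\Theta^*S_\Theta),\qquad
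\DD^\perp=\{f:f(0)=0\}=z\DDt^\perp .
\]
The next statement is the polarized form of the shift invariance theorem, proved in~\cite[Theorem 8.1]{sarason} for $d=1$ and in~\cite[Section 5]{KT} in general.

\begin{prop}\label{prop:shift}
A bounded operator $A$ on $\KK$ is in $\TT$ if and only if $\ip{A(zf)}{zh}=\ip{Af}{h}$ for all $f,h\in\DDt^\perp$.
\end{prop}

A \emph{relation} on a Hilbert space $H$ is a closed subspace $\Lambda$ of $H\oplus H$. For a bounded operator $A$ put $\widehat A(g,f)=(Ag,Af)$, and let
\[
\End(\Lambda)=\{A:\widehat A\Lambda\subset\Lambda\}.
\]
This is a weakly closed unital algebra. If $\Lambda$ is the graph $\{(Tf,f)\}$ of an operator $T$, it is the commutant of $T$. We give $H\oplus H$ the indefinite form
\[
[(g,f),(g',f')]=\ip{g}{g'}-\ip{f}{f'}
\]
and write $\Lambda^+$ for the orthogonal complement of $\Lambda$ in this form. Then $\Lambda^{++}=\Lambda$ and $\End(\Lambda^+)=\End(\Lambda)^*$.

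In finite dimensions, relations are classified by Kronecker's theorem on matrix pencils; see~\cite[Chapter XII]{gantmacher} and~\cite{BSTW}. Let $Z$ be the nilpotent Jordan block of size $r\ge1$. We need the following relations on an $r$-dimensional space, which we call \emph{blocks}:
\begin{align*}
\sP_r&=\{(wp,p):\deg p<r-1\}\quad\text{on polynomials in $w$ of degree $<r$},\\
\sJ_r(\alpha)&=\{((\alpha I+Z)y,y)\}\quad(\alpha\in\plane),\qquad \sJ_r(\infty)=\{(x,Zx)\},\\
\sQ_r&=\{((t_1,\dots,t_r),(t_0,\dots,t_{r-1})):t\in\plane^{r+1}\}.
\end{align*}
Their dimensions are $r-1$, $r$ and $r+1$ respectively. In particular $\sP_1=\{0\}$ and $\sQ_1=\plane^2$.

\begin{prop}[Kronecker]\label{prop:kronecker}
Let $\Lambda$ be a relation on a finite-dimensional space $X$. There are direct decompositions $X=\sum X_i$ and $\Lambda=\sum\Lambda_i$, not necessarily orthogonal, in which each $\Lambda_i$ is a relation on $X_i$ similar to a block. The list of blocks is unique up to order, and no block decomposes further.
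\end{prop}

Thus $\Lambda$ is similar to a block exactly when $\End(\Lambda)$ has no nontrivial idempotent. The blocks of $\Lambda^+$ come from those of $\Lambda$ by exchanging $\sP_r$ with $\sQ_r$ and $\sJ_r(\alpha)$ with $\sJ_r(1/\overline\alpha)$. Indeed, a change of inner product alters $\Lambda^+$ only by a similarity, so we may take the $X_i$ orthogonal. The first exchange then follows by counting dimensions, and the second by inspection.

An element of $\End(\sP_r)$ is multiplication by a polynomial, which must be constant. Hence
\begin{equation}\label{eq:end}
\End(\sP_r)=\plane I,\qquad \End(\sQ_r)=\plane I,\qquad \dim\End(\sJ_r(\alpha))=r.
\end{equation}
Finally, let $r(\alpha)$ be the largest $r$ for which $\sJ_r(\alpha)$ occurs in $\Lambda$, or $0$ if there is none, and put
\[
\nu(\Lambda)=\sum_{\alpha\in\plane^*}r(\alpha)=\nu(\Lambda^+).
\]

\section{Generalized Shifts}

Let $\Gamma=\{(zf,f):f\in\DDt^\perp\}$, a relation on $\KK$. Proposition~\ref{prop:shift} says that
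\begin{equation}\label{eq:tto}
A\in\TT\quad\Longleftrightarrow\quad\widehat A\Gamma\subset\Gamma^+ .
\end{equation}
We first describe $\Gamma^+$. The map $\beta$ below is a boundary triplet, a standard device in the extension theory of isometries; see~\cite{baidiuk} and its references.

\begin{prop}\label{prop:boundary}
A pair $(g,f)\in\KK\oplus\KK$ lies in $\Gamma^+$ if and only if
\begin{equation}\label{eq:beta}
g-zf=x-\Theta y
\end{equation}
for some $x,y\in E$. The formula $\beta(g,f)=(x,y)$ defines a bounded map of $\Gamma^+$ onto $E\oplus E$ with kernel $\Gamma$, and $[\gamma,\gamma']=[\beta\gamma,\beta\gamma']$ for $\gamma,\gamma'\in\Gamma^+$. Moreover $\Gamma^+=\Gamma+(\DD\oplus\DDt)$.
\end{prop}

\begin{proof}
Let $G$ be the space of pairs satisfying~\eqref{eq:beta}. If $x=\Theta y$, then $\|x\|=\|y\|$ and $x=\Theta(0)y$, so $x=y=0$. Hence $\beta$ is well defined and bounded on $G$, with kernel $\Gamma$.

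Write~\eqref{eq:beta} as $g+\Theta y=zf+x$. Both sides are orthogonal sums, so for two elements of $G$ we have
\[
\ip{g}{g'}+\ip{y}{y'}=\ip{f}{f'}+\ip{x}{x'}.
\]
Thus $\beta$ preserves the form, and in particular $G\subset\Gamma^+$. Next, $\DD\oplus\DDt\subset G$ and
\[
\beta(k_0x,\widetilde k_0y)=(x+\Theta(0)y,\ \Theta(0)^*x+y).
\]
Since $\|\Theta(0)\|<1$, the map $\beta$ is onto.

Finally let $(g,f)\in\Gamma^+$. After subtracting an element of $\Gamma$ we may assume $f\in\DDt$. Then $g\perp z\DDt^\perp$, so $g\in\DD$. Therefore $\Gamma^+\subset\Gamma+(\DD\oplus\DDt)\subset G$.
\end{proof}

\begin{defn}
The \emph{generalized shift} associated with a subspace $L$ of $E\oplus E$ is the relation $\Gamma_L=\beta^{-1}(L)$.
\end{defn}

These are all the relations between $\Gamma$ and $\Gamma^+$, and $\Gamma_L^+=\Gamma_{L^+}$. If $\Theta=u$ is scalar, $|\alpha|\le1$ and $L=\{(\alpha y,y)\}$, then $\Gamma_L$ is the graph of the operator $S_u^\alpha$ of~\cite{sarason,sedlock}. In general $\Gamma_L$ need not be the graph of an operator.

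For $\lambda\in\disc$ put $F_\lambda(x,y)=x-\Theta(\lambda)y$. We call $L$ \emph{regular} if $F_\lambda$ maps $L$ bijectively onto $E$ for some $\lambda\in\disc$.

\begin{lem}\label{lem:regular}
Suppose that $F_\lambda$ maps $L$ bijectively onto $E$. There is a bounded operator $T$ on $\KK$ such that
\[
\Gamma_L=\{(h+\lambda Th,Th):h\in\KK\},\qquad
\beta(h+\lambda Th,Th)=(F_\lambda|_L)^{-1}h(\lambda).
\]
In particular $\End(\Gamma_L)$ is the commutant of $T$. Also, $L^+$ is regular.
\end{lem}

\begin{proof}
Given $h\in\KK$, we seek $(g,f)\in\Gamma_L$ with $g-\lambda f=h$. This means that $h=(z-\lambda)f+x-\Theta y$ with $(x,y)\in L$. Evaluation at $\lambda$ forces $(x,y)=(F_\lambda|_L)^{-1}h(\lambda)$. The unique solution is then
\[
f=Th:=\frac{h-h(\lambda)}{z-\lambda}+\widetilde k_\lambda y.
\]

A $d$-dimensional subspace $M$ is regular exactly when the bounded analytic function $\lambda\mapsto\det(F_\lambda|_M)$ is not identically zero. Equivalently, for almost every $\zeta\in\torus$, it meets $G_\zeta=\{(\Theta(\zeta)y,y):y\in E\}$ only in $0$. Since $G_\zeta^+=G_\zeta$, we have $L^+\cap G_\zeta=(L+G_\zeta)^+=\{0\}$ almost everywhere.
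\end{proof}

\section{TTOs of type $L$}

\begin{defn}
An operator on $\KK$ is of \emph{type $L$} if it belongs to $\BB^L:=\End(\Gamma_L)$.
\end{defn}

By~\eqref{eq:tto}, each $\BB^L$ is a weakly closed unital algebra contained in $\TT$, and $(\BB^L)^*=\BB^{L^+}$. To each $A\in\TT$ we attach two subspaces of $E\oplus E$:
\[
\RR(A)=\beta(\widehat A\Gamma),\qquad
\NN(A)=\beta\{\gamma\in\Gamma^+:\widehat A\gamma\in\Gamma^+\}.
\]
The set in braces contains $\Gamma$, so it equals $\Gamma_{\NN(A)}$. If $A$ is of type $L$, then $\RR(A)\subset L\subset\NN(A)$. Both subspaces can be computed from a symbol.

\begin{prop}\label{prop:RN}
If $A=A_\Phi\in\TT$, then $\RR(A)=\NN(A^*)^+$ and
\[
\NN(A)=\{(x,y):P_\Theta(\Phi(x-\Theta y))\in\DD\}.
\]
\end{prop}

\begin{proof}
For $\gamma\in\Gamma^+$ and $\gamma'\in\Gamma$ we have $[\widehat{A^*}\gamma,\gamma']=[\beta\gamma,\beta\widehat A\gamma']$. So $\NN(A^*)=\RR(A)^+$.

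For $h\in L^2(E)$ we have $P(zh)-zPh=\int zh\,dm$. Let $(g,f)\in\Gamma^+$ and $\beta(g,f)=(x,y)$. If $g$ and $f$ are bounded, apply this identity to $\Phi f$ and to $\Theta^*\Phi f$, and use $\Phi g=\Phi(x-\Theta y)+z\Phi f$. The result is
\begin{equation}\label{eq:basic}
Ag-zAf=P_\Theta(\Phi(x-\Theta y))+\int z\Phi f\,dm-\Theta\int z\Theta^*\Phi f\,dm .
\end{equation}
Bounded pairs are dense in $\Gamma^+=\Gamma+(\DD\oplus\DDt)$, because $\DD$ and $\DDt$ consist of bounded functions. So~\eqref{eq:basic} holds on all of $\Gamma^+$. By Proposition~\ref{prop:boundary}, $(Ag,Af)\in\Gamma^+$ if and only if $(P_\Theta(\Phi(x-\Theta y)),0)\in\Gamma^+$. This says that $P_\Theta(\Phi(x-\Theta y))\in\DD$.
\end{proof}

For the rest of this section let $\Theta=uI$, where $u$ is a nonconstant scalar inner function. Then $\KK=K_u^2\otimes E$, and $\TT$ consists of the $d\times d$ matrices over $\mathcal T_u$. Put $K_u^0=\{\varphi\in K_u^2:\varphi(0)=0\}$.

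Each element of $\mathcal T_u$ has a symbol $\varphi_1+\overline{\varphi_2}$ with $\varphi_1,\varphi_2\in K_u^2$ \cite[Theorem 4.1]{sarason}. Also $A_{k_0}=I$, and $\varphi\mapsto u\overline\varphi$ maps $K_u^0$ onto itself. So every $A\in\TT$ has a symbol
\begin{equation}\label{eq:symbol}
\Phi=C+\Phi_++\overline u\,\Phi_-,
\end{equation}
where $C$ is constant and $\Phi_\pm$ have entries in $K_u^0$.

Let $\Pi(L)$ be the linear space of pairs $(a,b)$ of operators on $E$ such that
\begin{equation}\label{eq:Pi}
(a\xi,b\xi)\in L\ \text{ for all }\xi\in E,\qquad bx=ay\ \text{ for all }(x,y)\in L.
\end{equation}

\begin{prop}\label{prop:uI}
Let $\Theta=uI$ and let $A\in\TT$ have the symbol~\eqref{eq:symbol}. Then
\begin{align*}
\NN(A)&=\{(x,y):\Phi_+x=\Phi_-y\},\\
\RR(A)&=\spn\{(\Phi_-(\lambda)\xi,\Phi_+(\lambda)\xi):\lambda\in\disc,\ \xi\in E\}.
\end{align*}
The operator $A$ is of type $L$ if and only if $C\in\End(L)$ and $(\Phi_-(\lambda),\Phi_+(\lambda))\in\Pi(L)$ for all $\lambda\in\disc$.
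\end{prop}

\begin{proof}
Let $(g,f)\in\Gamma^+$ and $\beta(g,f)=(x,y)$. The constant $C$ preserves $\KK$, and $\beta(Cg,Cf)=(Cx,Cy)$. Apply~\eqref{eq:basic} to $\Phi_++\overline u\Phi_-$. The entries of $\overline u\Phi_\pm$ lie in $\overline{zH^2}$ and those of $z\overline uf$ lie in $\overline{H^2}$, so we obtain
\[
Ag-zAf=(\Phi_+x-\Phi_-y)+x'-uy',
\]
where
\begin{equation}\label{eq:xy}
(x',y')=(Cx,Cy)+\int z\overline u\,(\Phi_-f,\Phi_+f)\,dm .
\end{equation}
The function $\Phi_+x-\Phi_-y$ is orthogonal to $\DD$, so it lies in $\DD$ only if it is zero. This gives $\NN(A)$.

The adjoint has the symbol $C^*+u\Phi_-^*+\overline u(u\Phi_+^*)$, which again has the form~\eqref{eq:symbol}. Hence $\NN(A^*)=\{(x,y):\Phi_-^*x=\Phi_+^*y\}$, and $\RR(A)=\NN(A^*)^+$ is as stated.

It follows that $\RR(A)\subset L\subset\NN(A)$ if and only if $(\Phi_-,\Phi_+)$ takes its values in $\Pi(L)$. Suppose this holds and $(x,y)\in L$. Then $\beta(Ag,Af)=(x',y')$, and the integral in~\eqref{eq:xy} lies in $L$. So $A$ is of type $L$ exactly when $\widehat CL\subset L$.
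\end{proof}

For $d=1$ and $L=\{(\alpha y,y)\}$ the resulting symbols are $c+\varphi+\alpha\overline u\varphi$. These are Sedlock's symbols of type $\alpha$.

\begin{cor}\label{cor:uI}
Let $\Theta=uI$ with $\dim K_u^2\ge2$. Then $\BB^L\subset\BB^M$ if and only if $\End(L)\subset\End(M)$ and $\Pi(L)\subset\Pi(M)$. Moreover
\[
\sum_{A\in\BB^L}\RR(A)=\rho(L):=\spn\{(a\xi,b\xi):(a,b)\in\Pi(L),\ \xi\in E\}.
\]
\end{cor}

\begin{proof}
Some combination $\varphi$ of two reproducing kernels is a nonzero bounded element of $K_u^0$. For $C\in\End(L)$ and $(a,b)\in\Pi(L)$, the bounded symbols $C$ and $\varphi b+\overline u\varphi a$ give elements of $\BB^L$. Both claims now follow from Proposition~\ref{prop:uI}.
\end{proof}

\section{Algebras of TTOs}

We return to an arbitrary $\Theta$ and begin with products.

\begin{thm}\label{thm:product}
Let $A,B\in\TT$. Then $AB\in\TT$ if and only if $\RR(B)\subset\NN(A)$. If $\Theta=uI$ and $A$, $B$ have symbols $\Phi$, $\Psi$ of the form~\eqref{eq:symbol}, the condition is
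\[
\Phi_+(\lambda)\Psi_-(\mu)=\Phi_-(\lambda)\Psi_+(\mu)\qquad(\lambda,\mu\in\disc).
\]
\end{thm}

\begin{proof}
We know that $\widehat B\Gamma\subset\Gamma^+$. So $\widehat A\widehat B\Gamma\subset\Gamma^+$ if and only if $\widehat B\Gamma\subset\Gamma_{\NN(A)}$. The second claim follows from Proposition~\ref{prop:uI}.
\end{proof}

For $d=1$ the identity says that one of the operators is a multiple of $I$ or that both have the same type. This is Sedlock's product theorem. For $u=z^n$ it is Shalom's condition~\cite[Proposition 2.1]{shalom}.

For an algebra $\Alg\subset\TT$ put
\[
\RR(\Alg)=\sum_{A\in\Alg}\RR(A),\qquad \NN(\Alg)=\bigcap_{A\in\Alg}\NN(A)=\RR(\Alg^*)^+.
\]

\begin{thm}\label{thm:contain}
Let $\Alg$ be an algebra in $\TT$. Then $\Alg\subset\BB^L$ for $L=\RR(\Alg)$ and for $L=\NN(\Alg)$. Every $L$ with $\Alg\subset\BB^L$ satisfies $\RR(\Alg)\subset L\subset\NN(\Alg)$. In particular, every maximal algebra in $\TT$ is one of the $\BB^L$.
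\end{thm}

\begin{proof}
We have $\Gamma_{\RR(\Alg)}=\Gamma+\sum_{A\in\Alg}\widehat A\Gamma$. This space is invariant under $\Alg$ because $\Alg$ is closed under multiplication, so $\Alg\subset\BB^{\RR(\Alg)}$. Applying this to $\Alg^*$ and taking adjoints gives $\Alg\subset\BB^{\NN(\Alg)}$. The second claim holds because $\RR(A)\subset L\subset\NN(A)$ for each $A\in\BB^L$.
\end{proof}

\begin{defn}
A subspace $L$ is \emph{rigid} if $\RR(\BB^L)=L=\NN(\BB^L)$.
\end{defn}

Theorem~\ref{thm:contain} immediately gives the following.

\begin{cor}\label{cor:order}
The algebra $\BB^L$ is maximal if and only if $\BB^L\subset\BB^M$ implies $\BB^M=\BB^L$. The subspace $L$ is rigid if and only if $\BB^L\subset\BB^M$ implies $M=L$. So distinct rigid subspaces give distinct maximal algebras.
\end{cor}

We now ask whether every maximal algebra comes from a rigid subspace. The hypothesis in the next theorem holds, for example, when $\Theta=uI$ and $\dim K_u^2\ge2$.

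\begin{thm}\label{thm:general}
Suppose that $\DD\cap\DDt=\{0\}$.
\begin{enumerate}
\item Every regular $L$ is rigid.
\item If $\BB^L$ is maximal and some $F_\lambda|_L$ is neither injective nor surjective, then $L$ is rigid.
\end{enumerate}
In particular, if $\dim L=d$, then $\BB^L$ is maximal if and only if $L$ is rigid.
\end{thm}

\begin{proof}
If $x$ is orthogonal to $h(\lambda)$ for all $h\in\DDt^\perp$, then $k_\lambda x$ is orthogonal to both $\DDt^\perp$ and $z\DDt^\perp$. It is therefore zero, and $x=0$. Thus
\begin{equation}\label{eq:onto}
\{h(\lambda):h\in\DDt^\perp\}=E\qquad(\lambda\in\disc).
\end{equation}

(1) Let $T\in\BB^L$ be as in Lemma~\ref{lem:regular}. For $h\in\DDt^\perp$ we have $T((z-\lambda)h)=h$, so $\widehat T(zh,h)=(h+\lambda Th,Th)$. By that lemma and~\eqref{eq:onto}, $\RR(T)=L$. Hence $\RR(\BB^L)=L$. The same argument for the regular subspace $L^+$ gives $\NN(\BB^L)=L$.

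(2) For nonzero $x,y\in E$ let $k=\widetilde k_\lambda y$ and $A_{x,y}=k\otimes k_\lambda x$. Then $(\lambda k,k)\in\Gamma^+$ and $\beta(\lambda k,k)=(\Theta(\lambda)y,y)$. On the other hand $(k,0)\notin\Gamma^+$. Otherwise $(0,k)\in\Gamma^+$ as well, and $k$ would be a nonzero element of $\DD\cap\DDt$. For $\gamma=(g,f)\in\Gamma^+$,
\[
\widehat{A_{x,y}}\,\gamma=\ip{f(\lambda)}{x}\,(\lambda k,k)+\ip{F_\lambda\beta\gamma}{x}\,(k,0).
\]
Together with~\eqref{eq:onto}, this shows that $A_{x,y}\in\BB^M$ if and only if $x\perp F_\lambda M$ and $(\Theta(\lambda)y,y)\in M$.

By hypothesis $\BB^L$ contains some $A_{x,y}$. So if $\BB^M=\BB^L$, then $F_\lambda|_M$ and $F_\lambda|_L$ have the same kernel and the same range, and $\dim M=\dim L$. By maximality this applies to $M=\RR(\BB^L)$ and to $M=\NN(\BB^L)$. Both are comparable with $L$, so both equal $L$.
\end{proof}

When $\Theta$ is rational, $\KK$ has finite dimension and we can apply Kronecker's theorem to the generalized shifts themselves. If $\dim\KK=d$, then $\Gamma=\{0\}$ and every operator is a TTO, so we exclude this case.

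\begin{lem}\label{lem:rational}
Let $\Theta$ be rational with $\dim\KK>d$. If $\BB^L$ is maximal, then $L$ is rigid.
\end{lem}

\begin{proof}
Let $\Alg=\BB^L$ and suppose that $\RR(\Alg)\ne\NN(\Alg)$. By Theorem~\ref{thm:contain} there are $\Alg$-invariant relations $\Gamma\subset\Lambda_1\subsetneq\Lambda_2\subset\Gamma^+$. Choose them with $\dim(\Lambda_2/\Lambda_1)$ as small as possible. Then $\Lambda_2/\Lambda_1$ is a simple $\Alg$-module, and by maximality
\[
\End(\Lambda_1)=\Alg=\End(\Lambda_2).
\]

The projections onto the summands in a Kronecker decomposition of $\Lambda_1$ lie in $\Alg$, so they also split $\Lambda_2$. One of them, say $e$, satisfies $\widehat e\Lambda_1\ne\widehat e\Lambda_2$. On $X=e\KK$ both of these relations have endomorphism algebra $e\Alg e$. As the first is a block, so is the second. Their dimensions differ, so at least one of them is not a $\sJ$ block, and~\eqref{eq:end} gives $e\Alg e=\plane e$.

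If $\xi$ is a nonzero element of $e(\Lambda_2/\Lambda_1)$, then simplicity gives $e(\Lambda_2/\Lambda_1)=e\Alg e\,\xi=\plane\xi$. So the dimensions of the two blocks differ by one, and one of them is a $\sJ$ block. By~\eqref{eq:end} again, $X=\plane h$ is one-dimensional. There are two cases; in each, $a$ and $b$ are scalars, not both zero.

Case 1: $\widehat e\Lambda_1=\{0\}$ and $\widehat e\Lambda_2=\plane(ah,bh)$. Every operator $A$ with $A=Ae$ annihilates $\Lambda_1$, so it lies in $\Alg$ and preserves $\Lambda_2$. Hence $(ak,bk)\in\Lambda_2\subset\Gamma^+$ for all $k\in\KK$. Pairing with $(zf,f)\in\Gamma$ gives $(\overline az-\overline b)f=0$.

Case 2: $\widehat e\Lambda_1=\plane(ah,bh)$ and $\widehat e\Lambda_2=X\oplus X$. Every operator $A$ with range in $X$ preserves $\Lambda_2$, so it lies in $\Alg$ and preserves $\Lambda_1$. For $(zf,f)\in\Gamma$ this gives $bA(zf)=aAf$ for all such $A$. Hence $(bz-a)f=0$.

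In both cases $\Gamma=\{0\}$, which contradicts $\dim\KK>d$.
\end{proof}

This brings us to the main theorem of the section. It covers all rational $\Theta$ (take $u=z$) and all functions $uI$ (take $\Xi(w)=wI$).

\begin{thm}\label{thm:main}
Let $\Theta=\Xi\circ u$, where $\Xi$ is a rational pure inner function and $u$ is any nonconstant scalar inner function. Suppose that $\dim\KK>d$. Then $\BB^L$ is maximal if and only if $L$ is rigid. Thus $L\mapsto\BB^L$ is a bijection from the rigid subspaces onto the maximal algebras in $\TT$.
\end{thm}

\begin{proof}
If $\dim K_u^2=1$, then $\Theta$ is rational and Lemma~\ref{lem:rational} applies. Assume that $\dim K_u^2\ge2$. Let $X=K_\Xi^2$, a finite-dimensional space of functions of $w$, and let $\Lambda_L\subset X\oplus X$ be the generalized shift of $\Xi$ associated with $L$.

Since $H^2=\bigoplus_{k\ge0}u^kK_u^2$, the formula $U(f\otimes F)=f\cdot(F\circ u)$ defines a unitary map of the Hilbert tensor product $K_u^2\otimes H^2(E)$ onto $H^2(E)$. It carries $K_u^2\otimes\Xi H^2(E)$ onto $\Theta H^2(E)$. So it carries $K_u^2\otimes X$, which is the model space of $uI_X$, onto $\KK$.

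Let $\Gamma'_\Lambda$ be the generalized shift of $uI_X$ associated with $\Lambda\subset X\oplus X$. If $(g,f)\in\Gamma'_{\Lambda_L}$, then $g-zf=G-uF$ for some $(G,F)\in\Lambda_L$, and $G-wF=x-\Xi y$ for some $(x,y)\in L$. Substituting $w=u(z)$ gives
\[
Ug-zUf=x-\Theta y.
\]
So $\widehat U\Gamma'_{\Lambda_L}\subset\Gamma_L$. The same inclusion holds for $L^+$, and $\Lambda_{L^+}=\Lambda_L^+$. Taking complements gives the reverse inclusion, and therefore $\BB^L=U\End(\Gamma'_{\Lambda_L})U^*$.

By Corollary~\ref{cor:uI}, $\BB^L\subset\BB^M$ if and only if $\End(\Lambda_L)\subset\End(\Lambda_M)$ and $\Pi(\Lambda_L)\subset\Pi(\Lambda_M)$. This condition does not involve $u$. By Corollary~\ref{cor:order}, neither the maximality of $\BB^L$ nor the rigidity of $L$ changes if we replace $u$ by $z^2$. Then $\Theta$ is rational and $\dim\KK=2\dim X>d$, so Lemma~\ref{lem:rational} applies.
\end{proof}

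\section{Properties of $\BB^L$}

We first find all rigid subspaces when $\Theta=uI$. We then show that Theorem~\ref{thm:main} does not extend to every inner function.

\subsection{$\Theta=uI$}
In this subsection $\dim K_u^2\ge2$, and we regard $L$ as a relation on $E$. By Corollary~\ref{cor:uI}, $L$ is rigid if and only if $\rho(L)=L$ and $\rho(L^+)=L^+$.

\begin{lem}\label{lem:rho}
We have $\rho(L)=L$ if and only if the blocks of $L$ satisfy both of the following conditions.
\begin{enumerate}
\item[(a)] If some $\sP_r$ occurs, then $\sP_1$ occurs.
\item[(b)] If no $\sP$ block occurs, then $r<\nu(L)$ for every $\sQ_r$ that occurs.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $E=\sum X_i$ and $L=\sum L_i$ as in Proposition~\ref{prop:kronecker}. The conditions~\eqref{eq:Pi} split into conditions on the matrix entries $a,b:X_j\to X_i$, namely
\begin{equation}\label{eq:ij}
(a\xi,b\xi)\in L_i\quad(\xi\in X_j),\qquad bx=ay\quad((x,y)\in L_j).
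\end{equation}
So $\rho(L)=\sum\rho_i$, where $\rho_i\subset L_i$ is spanned by the vectors $(a\xi,b\xi)$ coming from all $j$ and all solutions of~\eqref{eq:ij}. We decide when $\rho_i=L_i$.

Case 1: $L_i=\sJ_r(\alpha)$. Take $j=i$ and $(a,b)=(\alpha I+Z,I)$, or $(a,b)=(I,Z)$ if $\alpha=\infty$. This shows that $\rho_i=L_i$.

Case 2: $L_i=\sP_r$. If $r=1$, then $\rho_i=L_i=\{0\}$, so let $r\ge2$. The solutions are the pairs $(wb,b)$, where $b$ maps $X_j$ into the polynomials of degree less than $r-1$ and $bx=w\,by$ on $L_j$.

If $L_j$ is not a $\sP$ block, then $\{x-\lambda y:(x,y)\in L_j\}=X_j$ for all but at most one $\lambda\in\plane$. Since $b(x-\lambda y)=(w-\lambda)by$, each polynomial in the range of $b$ vanishes at all these points, and $b=0$.

If $L_j=\sP_s$, then $b$ is multiplication by an arbitrary polynomial of degree at most $r-s-1$. For $s\ge r$ this forces $b=0$. For $s<r$ the ranges of these maps span all polynomials of degree less than $r-1$.

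Thus $\rho_i=L_i$ exactly when $r=1$ or a smaller $\sP$ block occurs. This holds for all $\sP$ blocks if and only if (a) holds.

Case 3: $L_i=\sQ_r$. Identify $L_i$ with $\plane^{r+1}$. A solution is then a map $\xi\mapsto(c_0\xi,\dots,c_r\xi)$, where the $c_l$ are linear functionals on $X_j$ and
\[
c_lx=c_{l+1}y\qquad((x,y)\in L_j,\ 0\le l<r).
\]
So $\rho_i\ne L_i$ if and only if some nonzero polynomial $q=\sum_{l=0}^rq_lw^l$ satisfies $\sum q_lc_l=0$ for all $j$ and all solutions. Each block $L_j$ restricts $q$ as follows.
\begin{itemize}
\item If $L_j=\sJ_s(\alpha)$ with $\alpha\in\plane$, then $c_l=c_0(\alpha I+Z)^l$ with $c_0$ arbitrary. The restriction is that $(w-\alpha)^s$ divides $q$.
\item If $L_j=\sJ_s(\infty)$, then $c_l=c_rZ^{r-l}$ with $c_r$ arbitrary. The restriction is $\deg q\le r-s$.
\item If $L_j=\sP_s$, then $c_l(p)=\lambda^lp(\lambda)$ is a solution for each $\lambda\in\plane$. This forces $q=0$.
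\item If $L_j=\sQ_s$, identify a functional on $\plane^s$ with the polynomial of degree less than $s$ that has the same coefficients. The equations become $c_{l+1}=wc_l$. For $s\le r$ there is only the zero solution. For $s>r$ the solution $c_l=w^l$ forces $q=0$.
\end{itemize}
The $\sJ$ blocks together allow a nonzero $q$ exactly when $\nu(L)\le r$. Hence $\rho_i=L_i$ if and only if a $\sP$ block occurs, a larger $\sQ$ block occurs, or $r<\nu(L)$. Considering the largest $\sQ$ block, we see that this holds for all $\sQ$ blocks if and only if (b) holds.
\end{proof}

\begin{thm}\label{thm:list}
Let $u$ be an inner function with $\dim K_u^2\ge2$, and let $\Theta=uI$. The maximal algebras in $\TT$ are exactly the algebras $\BB^L$, described in Proposition~\ref{prop:uI}, for which the Kronecker decomposition of $L$ is of one of the following kinds.
\begin{enumerate}
\item Only $\sJ$ blocks occur.
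\item Both $\sP_1$ and $\sQ_1$ occur.
\item $\sP_1$ occurs, no $\sQ$ block occurs, and $r<\nu(L)$ for every $\sP_r$ that occurs.
\item $\sQ_1$ occurs, no $\sP$ block occurs, and $r<\nu(L)$ for every $\sQ_r$ that occurs.
\end{enumerate}
Distinct subspaces $L$ of these kinds give distinct algebras.
\end{thm}

\begin{proof}
Passing from $L$ to $L^+$ exchanges $\sP_r$ with $\sQ_r$ and preserves $\nu$. So (1)--(4) list the cases in which both $L$ and $L^+$ satisfy the conditions of Lemma~\ref{lem:rho}. These are the rigid subspaces, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

For $u=z^n$ we obtain the answer to Shalom's question.

\begin{cor}\label{cor:shalom}
Let $n\ge2$. The maximal algebras of $n\times n$ block Toeplitz matrices with $d\times d$ blocks are, without repetition, the sets
\[
\bigl\{(T_{i-j}):T_0\in\End(L),\ (T_{k-n},T_k)\in\Pi(L)\text{ for }1\le k<n\bigr\},
\]
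where $L\subset\plane^d\oplus\plane^d$ is of one of the four kinds in Theorem~\ref{thm:list}.
\end{cor}

\begin{proof}
In~\eqref{eq:symbol} we have $C=T_0$, $\Phi_+=\sum_{k=1}^{n-1}T_kz^k$ and $\Phi_-=\sum_{k=1}^{n-1}T_{k-n}z^k$.
\end{proof}

For commuting blocks, it was already observed in~\cite[Section 4]{MAKT} that a single space of pairs $(T_{k-n},T_k)$ serves for all $k$.

\begin{exmp}
For $d=1$ the rigid subspaces are the lines in $\plane^2$, and we recover Sedlock's algebras. For $d=2$ they are exactly the two-dimensional subspaces of $\plane^4$. Among these, $\sP_1\oplus\sQ_1$ gives the algebra on the left below, where $A\in\mathcal T_u$ is arbitrary and $c,c'\in\plane$:
\[
\begin{pmatrix}cI&0\\A&c'I\end{pmatrix},\qquad\qquad
\begin{pmatrix}cI&0&0\\A_1&A_2&0\\B_1&0&B_2\end{pmatrix}.
\]
For $d=3$ the dimension of a rigid subspace is no longer determined by $d$. If $\alpha\ne\alpha'$, the two-dimensional subspace $\sP_1\oplus\sJ_1(\alpha)\oplus\sJ_1(\alpha')$ is rigid. It gives the algebra on the right, where $A_i\in\BB^\alpha$ and $B_i\in\BB^{\alpha'}$. The three-dimensional subspace $\sP_2\oplus\sQ_1$ is not rigid, and its algebra is not maximal.
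\end{exmp}

\subsection{General $\Theta$}
We now construct a maximal algebra that does not come from a rigid subspace. Put
\[
v_1(z)=\exp\frac{z+1}{z-1},\qquad v_2(z)=v_1(-z),\qquad \zeta_1=1,\quad\zeta_2=-1,
\]
and write $K_j=K^2_{v_j}$. The functions in $K_j$ continue analytically to $\plane\setminus\{\zeta_j\}$, and the spectrum of $S_{v_j}$ is $\{\zeta_j\}$. Let $\mathcal M_j$ be the field of germs of meromorphic functions at $\zeta_j$. Fix a closed arc $\Delta\subset\torus\setminus\{\pm1\}$ of positive length.

\begin{lem}\label{lem:facts}\mbox{}
\begin{enumerate}
\item $K_j$ contains infinitely many functions that are linearly independent over $\mathcal M_j$.
\item If $\psi\in L^2$ vanishes off $\Delta$ and is orthogonal to all $h\in K_j$ with $h(0)=0$, then $\psi=0$.
\item Let $A:K_j\to K_i$ be linear, with $(Af)f'=(Af')f$ for all $f,f'\in K_j$. Then $A=0$ if $i\ne j$, and $A\in\plane I$ if $i=j$.
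\end{enumerate}
\end{lem}

\begin{proof}
(1) Along the radius to $\zeta_j$, each function $v_j^t$ with $t>0$ decays faster than any power of the distance to $\zeta_j$. So the functions $v_j^t$, $t\ge0$, are independent over $\mathcal M_j$. The same is then true of the functions $1-v_j(0)^tv_j^t$, $0<t\le1$, and these lie in $K_j$.

(2) The projection of $\psi$ onto $K_j$ is $ck_0$ for some $c\in\plane$. That is,
\[
P\psi-c=v_j\bigl(P(\overline{v_j}\psi)-cv_j(0)\bigr).
\]
Both $P\psi$ and $P(\overline{v_j}\psi)$ are Cauchy integrals over $\Delta$, so they are analytic at $\zeta_j$. As $1$ and $v_j$ are independent over $\mathcal M_j$, we get $P\psi=c$. Thus $\overline\psi\in H^2$. It vanishes off $\Delta$, so it is zero.

(3) If $i\ne j$, then $Af$ and $Af'$ are analytic at $\zeta_j$. Choosing $f'$ outside $\mathcal M_jf$ gives $Af=0$. If $i=j$, then $A$ is multiplication by $\varphi=(Ak_0)/k_0\in H^2$, and we use the known fact that such a multiplier is constant (see~\cite{crofoot}). Indeed, $\widetilde k_0=v_j\overline{zk_0}$ and $\varphi\widetilde k_0\in K_j\subset v_j\overline{zH^2}$, so $\overline\varphi\in H^2$ as well.
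\end{proof}

\begin{thm}\label{thm:counter}
There is a pure inner function $\Theta$, with $d=3$ and $\DD\cap\DDt=\{0\}$, and there is a line $\ell\subset E\oplus E$, such that $\BB^{\{0\}}=\BB^\ell$ is a two-dimensional maximal algebra in $\TT$. This algebra is not $\BB^L$ for any rigid $L$.
\end{thm}

\begin{proof}
Step 1: the model space. Give $H=K_1\oplus K_2$ the inner product
\[
\ip{f}{g}_H=\ip{f_1}{g_1}+\ip{f_2}{g_2}+\frac12\int_\Delta(f_1\overline{g_2}+f_2\overline{g_1})\,dm,
\]
whose norm is equivalent to the usual one. Multiplication by $z$ is isometric on $\{f\in H:zf\in H\}$. Let
\[
H_0=\Bigl\{f\in H:zf\in H,\ \int_\Delta f_1\,dm=0\Bigr\}.
\]
By Lemma~\ref{lem:facts}(2), applied to $z1_\Delta$, the last condition is not redundant. So $H_0$ and $zH_0$ both have codimension $3$.

Let $T$ be the partial isometry that multiplies by $z$ on $H_0$ and vanishes on $H_0^\perp$. It is completely nonunitary, since no nonzero analytic function is divisible by every power of $z$. In particular it has no eigenvalue on $\torus$. It differs from $S_{v_1}\oplus S_{v_2}$ by an operator of finite rank. So for $\zeta\in\torus\setminus\{\pm1\}$ the operator $T-\zeta$ is injective and Fredholm of index zero, and hence invertible.

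A completely nonunitary contraction whose spectrum meets $\torus$ in a null set is of class $C_{00}$ \cite[Proposition II.6.7]{NF}. A $C_{00}$ contraction with defect indices $(3,3)$ is unitarily equivalent to $S_\Theta$ for a pure inner function $\Theta$ with $d=3$ \cite[Chapter VI]{NF}. We use this equivalence to identify $\KK$ with $H$. Since $H_0=\ker(I-T^*T)$, we have $\Gamma=\{(zf,f):f\in H_0\}$.

The relation $\Gamma'=\{(zf,f):f,zf\in H\}$ contains $\Gamma$ with codimension one and lies in $\Gamma^+$. So $\Gamma'=\Gamma_\ell$ for a line $\ell$. Let $e(f_1,f_2)=(f_1,0)$ and $\Alg=\spn\{I,e\}$. This algebra preserves both $\Gamma$ and $\Gamma'$.

Step 2: $\End(\Gamma)=\End(\Gamma')=\Alg$. Suppose that $A=(A_{ij})$ preserves one of the two relations. Then so does each entry $A_{ij}:K_j\to K_i$. By Lemma~\ref{lem:facts}(3) it suffices to prove that
\begin{equation}\label{eq:mult}
(A_{ij}f)f'=(A_{ij}f')f\qquad(f,f'\in K_j).
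\end{equation}

Let $\lambda\in\disc$. If $f\in K_j$ and $f(\lambda)=0$, then $f=(z-\lambda)h$ with $h,zh\in K_j$. Suppose that the relation is $\Gamma'$, or that $j=2$. Then $(zh,h)$ belongs to the relation, so $A_{ij}f=(z-\lambda)A_{ij}h$ vanishes at $\lambda$. Applying this to $f'(\lambda)f-f(\lambda)f'$, for arbitrary $f$ and $f'$, gives~\eqref{eq:mult}.

It remains to treat $\Gamma$ with $j=1$. For $f\in K_1$ put
\[
\CC f(\lambda)=\int_\Delta\frac{f(t)}{t-\lambda}\,dm(t)\qquad(\lambda\notin\Delta).
\]
An element $f$ of $H$ lies in $(z-\lambda)H_0$ exactly when $f_1(\lambda)$, $f_2(\lambda)$ and $\CC f_1(\lambda)$ all vanish, and $A$ preserves $(z-\lambda)H_0$. Let $G$ be either $A_{21}$ or $\CC A_{11}$. For $f\in K_1$ it follows that $f(\lambda)=\CC f(\lambda)=0$ implies $Gf(\lambda)=0$. Therefore, for all $f,f',f''\in K_1$,
\[
\det\begin{pmatrix}f&\CC f&Gf\\f'&\CC f'&Gf'\\f''&\CC f''&Gf''\end{pmatrix}=0\quad\text{on }\disc.
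\]
The last two columns are analytic at $\zeta_1$. By Lemma~\ref{lem:facts}(1) we can choose $f''$ outside $\mathcal M_1f+\mathcal M_1f'$. Its cofactor must then vanish:
\begin{equation}\label{eq:cofactor}
Gf\cdot\CC f'=Gf'\cdot\CC f .
\end{equation}

Now continue~\eqref{eq:cofactor} analytically $n$ times around an endpoint of $\Delta$. Functions in $K_1$ and $K_2$ are unchanged. With a suitable orientation, the jump formula for Cauchy integrals shows that $\CC f(\lambda)$ becomes $\CC f(\lambda)+nf(\lambda)/\lambda$. We obtain a polynomial identity in $n$. For $G=A_{21}$ the coefficient of $n$ gives~\eqref{eq:mult} for $A_{21}$. For $G=\CC A_{11}$ the coefficient of $n^2$ gives it for $A_{11}$.

Step 3: $\NN(\Alg)=\ell$. Clearly $\ell\subset\NN(\Alg)$. Conversely, let $\gamma=(g,f)$, and suppose that $\gamma$ and $\widehat e\gamma$ both lie in $\Gamma^+$. Pairing $\widehat e\gamma$ with the part of $\Gamma$ in $K_2$ gives
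\[
\int_\Delta(g_1-zf_1)\overline{zh}\,dm=0\qquad\text{whenever }h,zh\in K_2 .
\]
By Lemma~\ref{lem:facts}(2), $g_1=zf_1$ on $\Delta$, and hence everywhere.

Pairing $\gamma-\widehat e\gamma$ with the part of $\Gamma$ in $K_1$ gives $\int_\Delta(g_2-zf_2)\overline{zh}\,dm=0$ whenever $h,zh\in K_1$ and $\int_\Delta z\,\overline{zh}\,dm=0$. So for some constant $c$, the function $(g_2-zf_2-cz)1_\Delta$ is orthogonal to $zh$ whenever $h,zh\in K_1$. By Lemma~\ref{lem:facts}(2), $g_2=zf_2+cz$. Then $c=g_2/z-f_2\in K_2$, which forces $c=0$ because $v_2(0)\ne0$. Thus $\gamma\in\Gamma'$.

Step 4: conclusion. By Step 3 and Theorem~\ref{thm:contain}, $\Alg\subset\BB^M$ only for $M=\{0\}$ and $M=\ell$. By Step 2 both of these algebras equal $\Alg$. Corollary~\ref{cor:order} shows that $\Alg$ is maximal and that neither subspace is rigid.

Finally, if $h\in\DD\cap\DDt$, then every operator $k\otimes h$ annihilates $\Gamma$ and so lies in $\Alg$. Since $\dim\Alg=2$, we have $h=0$.
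\end{proof}

\begin{thebibliography}{99}

\bibitem{baidiuk} D.~Baidiuk, \emph{Generalized resolvents of isometric operators in Pontryagin spaces}, arXiv:1512.08945.

\bibitem{BSTW} T.~Berger, H.~de Snoo, C.~Trunk and H.~Winkler, \emph{A Jordan-like decomposition for linear relations in finite-dimensional spaces}, arXiv:2209.14234.

\bibitem{BH} A.~Brown and P.~R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. \textbf{213} (1963/64), 89--102.

\bibitem{crofoot} R.~B. Crofoot, \emph{Multipliers between invariant subspaces of the backward shift}, Pacific J. Math. \textbf{166} (1994), 225--246.

\bibitem{gantmacher} F.~R. Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, New York, 1959.

\bibitem{MAK} M.~A. Khan, \emph{A family of maximal algebras of block Toeplitz matrices}, An. \c{S}t. Univ. Ovidius Constan\c{t}a \textbf{26} (2018), no.~3, 127--141.

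\bibitem{MAKT} M.~A. Khan and D.~Timotin, \emph{Algebras of block Toeplitz matrices with commuting entries}, arXiv:1811.04252.

\bibitem{KT} R.~Khan and D.~Timotin, \emph{Matrix valued truncated Toeplitz operators: basic properties}, Complex Anal. Oper. Theory \textbf{12} (2018), 997--1014; arXiv:1704.02506.

\bibitem{sarason} D.~Sarason, \emph{Algebraic properties of truncated Toeplitz operators}, Oper. Matrices \textbf{1} (2007), 491--526.

\bibitem{sedlock} N.~A. Sedlock, \emph{Algebras of truncated Toeplitz operators}, Oper. Matrices \textbf{5} (2011), 309--326; arXiv:1011.3425.

\bibitem{shalom} T.~Shalom, \emph{On algebras of Toeplitz matrices}, Linear Algebra Appl. \textbf{96} (1987), 211--226.

\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
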